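\documentclass[aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bright and Dark Solitary Waves in Superfluid He$^{4}$ Films up to the Landau Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonlinear Schr\"{o}dinger equation proposed by Kruglov and Triki for superfluid He$^{4}$ films has solitary waves throughout the range below the Landau critical velocity $v_{L}$. No expansion in the amplitude is used. Under one explicit inequality on the coefficients, which holds for both sets of film parameters considered by those authors, a bright and a dark solitary wave exist at every velocity $0<|v|<v_{L}$. For an arbitrary phonon-roton spectrum of the model, both waves exist outside a discrete set of velocities. The bound $v_{L}$ is sharp. There is no exponentially localized wave between $v_{L}$ and the third-sound velocity, and no supersonic solitary wave dips below the undisturbed thickness. The proof rests on an exact reduction of the profile equation to three first-order equations.
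\end{abstract}

\maketitle

\section{Introduction}

Thin films of superfluid helium carry strongly nonlinear surface waves, which can be driven and read out optically \cite{Harris,Sfendla}. Their elementary excitations include both third-sound phonons and rotons \cite{Rut}. Early theories of solitons in these films retained only the long-wave part of the spectrum. Huberman \cite{Hub} and Nakajima et al.\ \cite{Nak} arrived in this way at the Korteweg-de Vries equation, which describes small waves moving near the third-sound velocity $c_{s}$.

Kruglov and Triki \cite{KT} proposed a nonlinear Schr\"{o}dinger equation that contains the roton as well, and Kruglov \cite{K26} later obtained it from mean-field theory. In Ref.~\cite{KT} the traveling-wave equation is truncated at second order in the amplitude, and a $\mathrm{sech}^{2}$ solution of the truncated equation is found for at most two speeds. For the full equation, the evidence for solitary waves is numerical.

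Rigorous results are available for related models. The case without the fourth-order term, whose spectrum has no roton, was classified by de Laire and Le Quiniou \cite{LQ}. The closest result that allows rotons is due to de Laire and L\'{o}pez-Mart\'{\i}nez \cite{LM}. For nonlocal Gross-Pitaevskii equations they find one solitary wave for \emph{almost} every velocity in an interval, and they reach every velocity under further restrictions on the interaction. They assume that the interaction has a bounded Fourier transform, which excludes the film equation. Gui et al.\ \cite{Gui} recently passed from almost every velocity to every velocity for the planar Gross-Pitaevskii equation, which has no roton. For fourth-order equations with oscillating tails, normal forms give small waves near threshold \cite{IP}, and global results are known for a pure quadratic nonlinearity \cite{AT,BCT}. For the Swift-Hohenberg and suspension-bridge equations, Smets and van den Berg \cite{SB} obtained existence for almost every parameter value, and a full interval was later covered for the bridge equation with computer assistance \cite{BBLM}.

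Here we treat the full film equation and construct two solitary waves at a prescribed velocity, together with a description of their shape. We use topological shooting in the manner of Peletier and Troy \cite{PT}, and the description of monotone laps by van den Berg and Vandervorst \cite{BV}. The new ingredients are a comparison principle for laps that allows the gradient coefficient to change sign, and an identity which prevents a growing oscillation from saturating on a periodic wave. To our knowledge, this gives the first existence theorem for every velocity between zero and the Landau velocity in a model of Gross-Pitaevskii type with rotons.

Section II gives the profile equation and the main theorem. Section III contains the reduction, and Sec.~IV proves two lemmas on laps. The waves are constructed in Sec.~V, and the only obstruction to the construction is removed in Sec.~VI. Section VII applies the theorem to helium films, and Sec.~VIII concludes. An algebraic identity and the case of general coefficients are treated in Appendices A and B.

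\section{Equation for traveling waves of arbitrary amplitude}

In this section we write down the exact profile equation and state the result. For plane waves, the model of Ref.~\cite{KT} reads
\begin{equation}
i\hbar\psi_{t}=-\frac{\hbar^{2}}{2m}\psi_{xx}+\left[G(|\psi|^{2}-\zeta_{0})+\beta\,\partial_{x}^{2}|\psi|^{2}+\sigma\,\partial_{x}^{4}|\psi|^{2}\right]\psi .
\label{1}
\end{equation}
Here $\zeta=|\psi|^{2}$ is the superfluid thickness, $\zeta_{0}$ is its value at rest, and $G,\sigma>0$. We set
\begin{equation}
c_{s}^{2}=\frac{G\zeta_{0}}{m},\quad l=\Big(\frac{\sigma}{G}\Big)^{1/4},\quad a=\frac{\beta}{\sqrt{G\sigma}},\quad g=\frac{\hbar^{2}}{4m\zeta_{0}\sqrt{G\sigma}},\quad b=a-g ,
\label{2}
\end{equation}
and assume throughout that $0<b<2$. The excitation energy and the Landau velocity are then
\begin{equation}
E(k)=\hbar c_{s}k\sqrt{1-b(kl)^{2}+(kl)^{4}},\qquad v_{L}=\min_{k>0}\frac{E(k)}{\hbar k}=c_{s}\sqrt{1-b^{2}/4}.
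\label{3}
\end{equation}
The assumption covers every spectrum with a positive roton minimum, since these correspond to $\sqrt{3}<b<2$.

For a traveling wave on a film at rest at infinity, the imaginary part of Eq.~(\ref{1}) fixes the phase:
\begin{equation}
\psi=\sqrt{\zeta_{0}\rho(\xi)}\,e^{i\Theta(\xi)/\hbar},\qquad \xi=\frac{x-vt}{l},\qquad \Theta'=mvl\Big(1-\frac{1}{\rho}\Big).
\label{4}
\end{equation}
A prime denotes $d/d\xi$, and a subscript $\rho$ denotes $d/d\rho$. Let $V=|v|/c_{s}$ and $V_{L}=v_{L}/c_{s}$. The function (\ref{4}) solves Eq.~(\ref{1}) if and only if
\begin{equation}
\rho''''+B\rho''+\tfrac12B_{\rho}\rho'^{2}+F_{\rho}=0,
\label{5}
\end{equation}
\begin{equation}
B(\rho)=a-\frac{g}{\rho},\qquad F(\rho)=\frac12(\rho-1)^{2}\Big(1-\frac{V^{2}}{\rho}\Big).
\label{6}
\end{equation}
This is Eq.~(41) of Ref.~\cite{KT}, before truncation. Its Lagrangian and first integral are
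\begin{equation}
L=\tfrac12\rho''^{2}-\tfrac12B\rho'^{2}+F,\qquad H=\rho'\rho'''-\tfrac12\rho''^{2}+\tfrac12B\rho'^{2}+F .
\label{7}
\end{equation}

A \emph{solitary wave} is a nonconstant positive solution of Eq.~(\ref{5}) for which $(\rho-1,\rho',\rho'',\rho''')$ decays exponentially as $\xi\to\pm\infty$. It has $H=0$. The waves constructed below are even, and their extrema alternate between maxima above $1$ and minima below $1$. Toward the center, the maxima strictly rise and the minima strictly fall. We call such a wave \emph{bright} if its center is a maximum and \emph{dark} if its center is a minimum.

\medskip
\noindent\textbf{Theorem.} \emph{Let $G,\sigma>0$ and $0<b<2$.}

\emph{(i) If $a\geq10/3$, that is, $9\beta^{2}\geq100\,G\sigma$, then Eq.~(\ref{1}) has a bright and a dark solitary wave for every velocity $0<|v|<v_{L}$. Both satisfy $\zeta>\zeta_{0}v^{2}/c_{s}^{2}$.}

\emph{(ii) For arbitrary $a$, the same holds except for a set of speeds with no accumulation point in $(0,v_{L})$.}

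\emph{(iii) There is no solitary wave with $v_{L}\leq|v|\leq c_{s}$. Any solitary wave with $|v|>c_{s}$ has $\zeta\geq\zeta_{0}$ everywhere and $\max\zeta\geq\zeta_{0}v^{2}/c_{s}^{2}$.}
\medskip

Part (iii) can be proved at once. The exponents of Eq.~(\ref{5}) at $\rho=1$ obey
\begin{equation}
\lambda^{4}+b\lambda^{2}+1-V^{2}=0 .
\label{8}
\end{equation}
For $V_{L}\leq V\leq1$ they all lie on the imaginary axis. Hence for each $\nu>0$ there is a Euclidean norm in which $\mathbf{Y}=(\rho-1,\rho',\rho'',\rho''')$ satisfies $|\mathbf{Y}|'\geq-\nu|\mathbf{Y}|$ near zero. This excludes exponential decay. At any extremum, $H=0$ gives $F=\rho''^{2}/2\geq0$, so $\rho=1$ or $\rho\geq V^{2}$ there. For $V>1$ this gives the remaining statements.

From now on $0<V<V_{L}$. The roots of Eq.~(\ref{8}) are then $\pm\alpha\pm i\kappa$, with
\begin{equation}
\alpha=\tfrac12\sqrt{2w_{0}-b}>0,\qquad \kappa=\tfrac12\sqrt{2w_{0}+b},\qquad w_{0}=\sqrt{1-V^{2}}.
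\label{9}
\end{equation}
The uniform state is therefore a saddle-focus. The tails of a solitary wave decay at the rate $\alpha$ and oscillate with wave number $\kappa$.

\section{Reduction to three first-order equations}

In this section we rewrite the level $H=0$ as an oscillator with a variable growth rate $q$. For $\rho>V^{2}$ define
\begin{equation}
w=\sqrt{1-V^{2}/\rho},\qquad f=(\rho-1)w,\qquad s=2f_{\rho}-B ,
\label{10}
\end{equation}
so that $f^{2}=2F$ and $s(1)=4\alpha^{2}$. Consider the analytic system
\begin{equation}
\rho'=p,\qquad p'=2qp-f(\rho),\qquad q'=\tfrac14s(\rho)-q^{2}.
\label{11}
\end{equation}
It gives $\rho'''=(2q^{2}-B/2)p-2qf$, and substitution in Eq.~(\ref{7}) gives $H=0$. Since $H'$ equals $\rho'$ times the left side of Eq.~(\ref{5}), every solution of Eq.~(\ref{11}) with nonconstant $\rho$ solves Eq.~(\ref{5}).

We call a state with
\[
\rho>V^{2},\quad\rho\neq1,\qquad\rho'=0,\qquad\rho''=-f(\rho),\qquad\rho'''=-2qf(\rho)
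\]
a \emph{turning point}, and denote it by $Z=(\rho,q)$. It is a \emph{crest} (strict maximum) if $\rho>1$ and a \emph{trough} (strict minimum) if $\rho<1$. A \emph{lap} is a piece of a solution that joins two turning points and has $\rho'\neq0$ between them. One end is a trough and the other a crest, so every lap crosses $\rho=1$.

Equation (\ref{11}) holds on every lap. Near the ends this follows from uniqueness for Eq.~(\ref{5}). In the interior it follows from $H=0$ with $q=(\rho''+f)/2\rho'$.

If a lap starts at $Z$, we denote its end by $\Pi Z$. The map $\Pi$ is injective. Since $\rho''\neq0$ at turning points, the implicit function theorem shows that $\Pi$ has an open domain and is analytic in $(Z,V)$.

The reflection $\xi\to-\xi$ reverses the signs of $p$ and $q$. Thus a solution is even about any turning point with $q=0$. A lap with $q=0$ at both ends generates a periodic solution, which we call a \emph{simple periodic wave}.

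\section{Comparison and limits of laps}

In this section we prove the two properties of laps needed for shooting. Following Refs.~\cite{PT,BV}, we regard $y=|\rho'|^{3/2}$ as a function of $\rho$. Where $\rho'\neq0$, the relation $H=0$ becomes
\begin{equation}
y_{\rho\rho}+\mathcal{N}(\rho,y)=0,\qquad \mathcal{N}=\tfrac34\left(By^{-1/3}+f^{2}y^{-5/3}\right).
\label{12}
\end{equation}
Because $B$ can be negative, $\mathcal{N}$ need not be monotone in $y$. We therefore use the classical sweeping method with a specially chosen family of supersolutions.

\medskip
\noindent\textbf{Lemma 1.} \emph{If the range of lap 2 is contained in the range of lap 1, then $y_{2}\leq y_{1}$. If two consecutive laps meet at a turning point with $q>0$, the range of the later lap strictly contains that of the earlier one.}

\emph{Proof.} For $\lambda\geq1$ define, on the range of lap 1,
\begin{equation}
Y_{\lambda}(\rho)=\begin{cases}\lambda^{3/2}y_{1}(\tilde\rho),\quad\tilde\rho=1+(\rho-1)/\lambda,&\rho\leq1,\\[2pt]
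\lambda^{1/2}y_{1}(\rho)+(\lambda^{3/2}-\lambda^{1/2})\,y_{1}(1),&\rho\geq1 .\end{cases}
\label{13}
\end{equation}
This function is $C^{1}$ at $\rho=1$. It equals $y_{1}$ for $\lambda=1$, is positive on the closed range for $\lambda>1$, and tends to infinity uniformly as $\lambda\to\infty$.

Let $\lambda>1$. For $\rho<1$ we have $\tilde\rho>\rho$. Since $B$ and $w$ are increasing,
\[
-(Y_{\lambda})_{\rho\rho}=\tfrac34\left[B(\tilde\rho)Y_{\lambda}^{-1/3}+(\rho-1)^{2}w(\tilde\rho)^{2}Y_{\lambda}^{-5/3}\right]>\mathcal{N}(\rho,Y_{\lambda}).
\]
For $\rho\geq1$ we have $B\geq b>0$, so $\mathcal{N}$ is positive and decreasing in $y$. As $Y_{\lambda}\geq y_{1}$ there,
\[
-(Y_{\lambda})_{\rho\rho}=\lambda^{1/2}\mathcal{N}(\rho,y_{1})>\mathcal{N}(\rho,Y_{\lambda}),
\]
where the second derivative at $\rho=1$ is taken from the right.

Suppose that $y_{2}>y_{1}$ somewhere. Then $\min(Y_{\lambda}-y_{2})=0$ for some $\lambda>1$. The minimum is interior to the range of lap 2, because $y_{2}$ vanishes at the ends. The inequalities above give $(Y_{\lambda}-y_{2})_{\rho\rho}<0$ there, which is impossible.

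For the second statement, note that the two ranges share an endpoint and one contains the other. By Eq.~(\ref{11}), the quantity $p^{2}/2+\int f\,d\rho$ has derivative $2qp^{2}$. Near the common turning point, the later lap therefore has the larger $|p|$ at equal $\rho$. By the first statement, its range cannot lie within the earlier range. $\square$

\medskip
\noindent\textbf{Lemma 2.} \emph{Let $V_{n}\to V\in(0,V_{L})$. Let $Z_{n}$ be turning points for $V_{n}$ such that $\Pi Z_{n}$ exists and has $q\geq0$. If $Z_{n}\to Z$ in the $(\rho,q)$ plane and $\rho(Z)\neq1$, then $Z$ is a turning point, $\Pi Z$ exists, and $\Pi Z_{n}\to\Pi Z$.}

\emph{Proof.} From $2f_{\rho}=2w+(1-1/\rho)(1/w-w)$ we get $s\leq2+1/w_{0}+g/V^{2}$. Choose $K$ with $s<4K^{2}$ and $|q(Z_{n})|\leq K$ for all $n$. Then $q'<0$ wherever $|q|\geq K$. On each lap $q$ cannot rise above $K$. Nor can it fall below $-K$, because it ends with $q\geq0$. Hence
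\begin{equation}
|\rho''+f(\rho)|\leq2K|\rho'| .
\label{14}
\end{equation}
Since $|f|\leq|\rho-1|$, Gronwall's inequality bounds $\rho$, $\rho'$ and $\rho''$ on initial pieces of bounded length. Equation (\ref{5}) with $\rho>V_{n}^{2}$ then bounds $\rho''''$ and $\rho'''$.

Pass to a subsequence along which the lap lengths tend to $T\leq\infty$. We have $T>0$, because each lap crosses $\rho=1$. The limiting solution of Eq.~(\ref{5}) exists on $[0,T]$, or on $[0,\infty)$ if $T=\infty$. It is monotone, has $H=0$ and $\rho\geq V^{2}$, and obeys Eq.~(\ref{14}). It is not constant, since $F=F_{\rho}=0$ only at $\rho=1$.

We claim that every zero $\xi_{0}$ of $\rho'$ in this interval is a turning point. By Eq.~(\ref{14}), $\rho''=-f$ there. If $\rho(\xi_{0})=1$, Gronwall's inequality gives $\rho\equiv1$, which is excluded. If $\rho(\xi_{0})=V^{2}$, then $\rho-V^{2}=O(|\xi-\xi_{0}|^{3})$, so both $f$ and $\rho'$ are $o(|\xi-\xi_{0}|)$. Equation (\ref{14}) forces $\rho'''(\xi_{0})=0$. But $\rho''''(\xi_{0})=-F_{\rho}(V^{2})<0$, which contradicts $\rho\geq V^{2}$. This proves the claim, and in particular $Z$ is a turning point.

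If $\rho'$ has a positive zero in the interval, the first one gives $\Pi Z$, and the lemma follows from the continuity of $\Pi$. Otherwise $T=\infty$, and there are two cases.

Suppose that $\rho\to\infty$. For $\rho\geq1$ the function $y$ is positive and concave by Eq.~(\ref{12}), so $y\leq C\rho$. Then $y_{\rho\rho}\leq-c\rho^{-1/3}$ with $c>0$, and $y_{\rho}\to-\infty$. This contradicts $y>0$.

Suppose instead that $\rho$ has a finite limit. Then $\rho'$ is integrable, so Eq.~(\ref{14}) bounds $\rho'$ and $\rho''$. Equation (\ref{5}) bounds $\rho''''$, and hence $\rho'''$. The solution therefore tends to an equilibrium with $H=0$, which must be $\rho=1$. But a monotone solution cannot tend to this saddle-focus. $\square$

\section{Construction of bright and dark solitary waves}

In this section we follow the solutions that leave the uniform state. The equilibrium $(\rho,p,q)=(1,0,\alpha)$ of Eq.~(\ref{11}) has eigenvalues $\alpha\pm i\kappa$ and $-2\alpha$. Its local unstable manifold is an analytic graph over the $(\rho,p)$ plane, and the flow on it is an unstable focus. The manifold meets $p=0$ in an arc of small crests and an arc of small troughs, both with $q>0$.

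Fix a small crest $Z^{0}$ on the first arc. For $-2\leq\theta\leq0$, let $Z_{+}(\theta)$ run along the arc from $\Pi^{-2}Z^{0}$ to $Z^{0}$, with $\rho$ linear in $\theta$. Extend $Z_{+}$ backward by $\Pi^{-2}$, and put $Z_{-}(\theta)=\Pi Z_{+}(\theta-1)$. We obtain continuous, injective, piecewise analytic curves of crests $Z_{+}$ and troughs $Z_{-}$, with
\begin{equation}
Z_{\pm}(\theta)=\Pi Z_{\mp}(\theta-1).
\label{15}
\end{equation}
Let $\theta_{*}$ be the supremum of all $\theta$ such that Eq.~(\ref{15}) defines both curves on $(-\infty,\theta)$ with $q>0$.

\medskip
\noindent\textbf{Lemma 3.} \emph{If $\theta_{*}<\infty$, there are a bright and a dark solitary wave, both with $\rho>V^{2}$.}

\emph{Proof.} By Lemma 2, both curves extend to $\theta_{*}$ with $q\geq0$. The domain of $\Pi$ is open, so $q=0$ on at least one of them. Suppose that $q(Z_{+}(\theta_{*}))=0$; the other case is the same with crests and troughs exchanged. The solution through this crest lies on the unstable manifold and is even. Hence it is a solitary wave.

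Now continue $Z_{-}$ as long as $q>0$. For $\theta\leq\theta_{*}+1$, Eq.~(\ref{15}) uses only the part of $Z_{+}$ already constructed. If the continuation reached $\theta_{*}+1$, Lemma 2 would give $q(\Pi Z_{+}(\theta_{*}))\geq0$. However, the symmetry of the first wave gives
\[
q(\Pi Z_{+}(\theta_{*}))=-q(Z_{-}(\theta_{*}-1))<0 .
\]
The continuation therefore stops at some $\theta_{**}\in[\theta_{*},\theta_{*}+1)$. By Lemma 2 and openness, $Z_{-}(\theta_{**})$ exists and has $q=0$. This gives a second even solitary wave, centered at a trough.

For both waves, all turning points before the center have parameter less than $\theta_{*}$, and so have $q>0$. Lemma 1 gives the stated ordering of the extrema. $\square$

\medskip
It remains to study the case $\theta_{*}=\infty$, in which every oscillation on the unstable manifold grows forever.

\medskip
\noindent\textbf{Lemma 4.} \emph{Let $\theta_{*}=\infty$. Let $Z_{n}$ be points of $Z_{-}$ such that $\rho(Z_{n})$ and $\rho(\Pi^{2}Z_{n})$ have the same limit $r<1$. Then $Z_{n}\to(r,0)$, and this point is the trough of a simple periodic wave.}

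\emph{Proof.} The values $q(Z_{n})$ are positive, and they are bounded because $q$ starts from $\alpha$ and $s$ is bounded above. Let $Z$ be a limit point. By Lemma 2, $\Pi Z$ and $\Pi^{2}Z$ exist, and all three points have $q\geq0$. The troughs $Z$ and $\Pi^{2}Z$ have equal $\rho$, so Lemma 1 gives $q(\Pi Z)=0$. Symmetry about this crest gives $q(\Pi^{2}Z)=-q(Z)$, so both values vanish. $\square$

\section{Existence at every velocity below the Landau velocity}

In this section we show that $\theta_{*}=\infty$ is impossible for $a\geq10/3$.

Suppose that $\theta_{*}=\infty$, with $a$ arbitrary for the moment, and take one oscillating solution on the unstable manifold. By Lemma 1 its troughs fall and its crests rise. By Lemma 4 it converges to a simple periodic wave $\gamma$, whose range $[r_{-},r_{+}]$ contains the range of every lap.

On $\gamma$, the functions $z=p^{2}$ and $\varphi=q/p$ are analytic in $\xi$ and even about each turning point, where $\rho''\neq0$. They are therefore analytic functions of $\rho$ in a neighborhood of $[r_{-},r_{+}]$. Equation (\ref{11}) gives
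\begin{equation}
z_{\rho}=4\varphi z-2f,\qquad zW=f\varphi+\tfrac14s,\qquad\text{where }W=\varphi_{\rho}+3\varphi^{2}.
\label{16}
\end{equation}
We measure the deviation of any other solution $(\rho,p,q)$ from $\gamma$ by
\begin{equation}
D=\frac{z(\rho)-p^{2}}{\mu(\rho)},\qquad \Xi=\mu(\rho)\,[q-\varphi(\rho)p],\qquad \mu=\exp\Big(4\int_{1}^{\rho}\varphi\,d\rho\Big).
\label{17}
\end{equation}
Equations (\ref{11}) and (\ref{16}) yield
\begin{align*}
(z-p^{2})'&=4\varphi p\,(z-p^{2})-4p^{2}(q-\varphi p),\\
(q-\varphi p)'&=W(z-p^{2})-(q-\varphi p)^{2}-4\varphi p\,(q-\varphi p).
\end{align*}
Thus we have the exact equations
\begin{equation}
D'=-\frac{4p^{2}}{\mu^{2}}\,\Xi,\qquad \Xi'=\mu^{2}WD-\frac{\Xi^{2}}{\mu}.
\label{18}
\end{equation}
For our solution, $D\geq0$ everywhere by Lemma 1, and $\Xi\to\alpha>0$ as $\xi\to-\infty$.

We now find the sign of $W$. Put $M=zW=f\varphi+s/4$. Differentiating the last expression, and using $\varphi_{\rho}=W-3\varphi^{2}$ and $f\varphi=M-s/4$, we get
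\begin{equation}
fM_{\rho}=f^{2}W+M\left(f_{\rho}+\tfrac32s-3M\right)-\tfrac1{16}J,
\label{19}
\end{equation}
\begin{equation}
J=3s^{2}+4f_{\rho}s-4fs_{\rho}.
\label{20}
\end{equation}
The function $J$ does not depend on $\gamma$. Appendix A shows that $J>0$ for all $\rho>V^{2}$ if $a\geq10/3$, which we now assume.

At $\rho=r_{\pm}$ we have $M=0$ and $M_{\rho}=-2fW$. Equation (\ref{19}) then gives $W=J/48f^{2}>0$, so $M>0$ just inside both endpoints. Also $M(1)=\alpha^{2}>0$. At an interior zero of $M$ we would have $W=0$ and $fM_{\rho}=-J/16<0$. The smallest zero in $(r_{-},1)$ would have $f<0$ and $M_{\rho}\leq0$. The largest zero in $(1,r_{+})$ would have $f>0$ and $M_{\rho}\geq0$. Both are impossible, so $W>0$ on $[r_{-},r_{+}]$.

Equation (\ref{18}) now gives $\Xi'\geq-C\Xi^{2}$. Hence $\Xi$ stays positive, and $\Xi\geq c/\xi$ for large $\xi$, with $c>0$. The laps converge to those of $\gamma$, so their lengths are bounded and each contributes at least a fixed positive amount to $\int p^{2}d\xi$. It follows that
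\[
\int^{\infty}p^{2}\mu^{-2}\,\Xi\,d\xi=\infty .
\]
The first of Eqs.~(\ref{18}) then gives $D\to-\infty$, contradicting $D\geq0$. Therefore $\theta_{*}<\infty$, and Lemma 3 proves part (i) of the theorem.

For arbitrary $a$, Appendix B shows that the speeds with $\theta_{*}=\infty$ cannot accumulate in $(0,V_{L})$. Together with Lemma 3, this proves part (ii).

\section{Application to He$^{4}$ films}

In this section we express the hypotheses through measurable quantities. In Ref.~\cite{KT} the coefficients are fitted to $c_{s}$, a roton energy $\Delta$ and a wave number $k_{0}$. Equations (86) and (87) of that paper give
\begin{equation}
b=\frac{2-3\delta}{\sqrt{1-2\delta}},\qquad g=\frac{(\hbar k_{0}/2mc_{s})^{2}}{\sqrt{1-2\delta}},\qquad \delta=\Big(\frac{\Delta}{\hbar k_{0}c_{s}}\Big)^{2}.
\label{21}
\end{equation}
The condition $0<b<2$ is $0<\delta<4/9$, which is exactly the range in which the fitted spectrum is real and positive. Parts (ii) and (iii) thus cover every admissible fit. Since $\sqrt{1-2\delta}\leq1-\delta$, part (i) applies to all these $\delta$ whenever $\hbar k_{0}\geq4mc_{s}/\sqrt3$.

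Evaluating Eqs.~(\ref{3}) and (\ref{21}) for the two parameter sets that Ref.~\cite{KT} takes from Ref.~\cite{Rut}, we find:
\begin{center}
\begin{tabular}{c|ccc|ccc}
case&$c_{s}$ (m/s)&$\Delta/k_{B}$ (K)&$k_{0}$ (\AA$^{-1}$)&$b$&$a$&$v_{L}$ (m/s)\\ \hline
1&59.36&5.22&2.0&1.73&14.0&29.7\\
2&63.4&2.4&0.8&1.76&3.84&30.1
\end{tabular}
\end{center}
In both cases $a>10/3$. For these films, a moving solitary wave that dips below $\zeta_{0}$ exists if and only if $|v|<v_{L}$.

These waves differ from the $\mathrm{sech}^{2}$ solution of the truncated equation. For $\sigma,b>0$, Eqs.~(50)--(52) of Ref.~\cite{KT} force that solution to be supersonic and of positive amplitude. In case 1 they give $V^{2}\approx21$ and $\max\zeta\approx2.1\,\zeta_{0}$. By part (iii), a solitary wave of the full equation at this speed would be about ten times higher. The truncated solution therefore does not approximate a solitary wave of Eq.~(\ref{1}) in this case.

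\section{Conclusion}

We have proved that the full film equation has a bright and a dark solitary wave at every velocity $0<|v|<v_{L}$ when $9\beta^{2}\geq100\,G\sigma$. For all other phonon-roton spectra of the model, both exist outside a discrete set of velocities. The waves have oscillating tails, and their velocity range ends at the Landau velocity, which is about half the third-sound velocity for the films considered.

We have not shown that the exceptional set is empty for $a<10/3$. By Appendix B, an exceptional speed would require every solution on the unstable manifold to approach one periodic wave of zero action. Standing waves, the existence of supersonic waves, and dynamical stability are not settled here.

\appendix

\section{Positivity of $J$}

In this Appendix we write $J$ as a sum of terms that are nonnegative for $a\geq10/3$. Put $\tau=1-1/\rho<1$. Then $w^{2}=w_{0}^{2}+(1-w_{0}^{2})\tau$ and $B=a\tau+b(1-\tau)$, with $b=2w_{0}-4\alpha^{2}$. Moreover,
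\begin{equation}
2f_{\rho}=2w+\tau\Big(\frac1w-w\Big),\qquad f\frac{d}{d\rho}=w\tau(1-\tau)\frac{d}{d\tau}=\frac{\tau(1-w^{2})}{2}\frac{d}{dw}.
\label{a1}
\end{equation}
It follows that $s=e-\tau h$, where
\begin{equation}
e=4\alpha^{2}(1-\tau),\qquad h(w)=a-2+w-\frac1w-\frac{2(1-w)(1-w_{0})}{w+w_{0}}.
\label{a2}
\end{equation}
Hence $fs_{\rho}=-w\tau e-w\tau(1-\tau)h-\tau^{2}(1-w^{2})h_{w}/2$, and Eq.~(\ref{20}) becomes
\[
J=3s^{2}+2\tau\Big(w+\frac1w\Big)s+4we+2\tau^{2}(1-w^{2})h_{w}.
\]
We add $4w\tau(s-e+\tau h)=0$ and complete the square:
\begin{equation}
J=3\Big[s+\frac{\tau}{3}\Big(3w+\frac1w\Big)\Big]^{2}+16\alpha^{2}w(1-\tau)^{2}+\tau^{2}R,
\label{a3}
\end{equation}
where $R=4wh+2(1-w^{2})h_{w}-(3w+1/w)^{2}/3$. Substituting $h$ and $h_{w}=1+w^{-2}+2(1-w_{0}^{2})/(w+w_{0})^{2}$ gives
\begin{equation}
R=4w\Big(a-\frac{10}{3}\Big)+\frac{(1-w)^{2}(5+10w-3w^{2})}{3w^{2}}+\frac{4(1-w)^{2}(1-w_{0})(1+2w+w_{0})}{(w+w_{0})^{2}}.
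\label{a4}
\end{equation}
Since $0<w,w_{0}<1$, we conclude that $J>0$ for $a\geq10/3$.

\section{Discreteness of the exceptional velocities}

In this Appendix $a$ is arbitrary. We show that $\theta_{*}=\infty$ forces a simple periodic wave with $\oint L\,d\xi=0$, and that this can happen only at isolated speeds. The condition is the analog of the Maxwell point in pattern formation \cite{WC}. In Steps 1--3 we assume $\theta_{*}=\infty$ and write $P=\Pi^{2}$.

\emph{Step 1: nondegeneracy of $P$.} Let $O=(r,0)$ be the trough of a periodic wave $\gamma$ that is approached by a solution as in Sec.~VI. We claim that $\partial_{q}(\rho\circ P)\neq0$ at $O$.

The linearization of Eq.~(\ref{18}) along $\gamma$ is
\begin{equation}
D'=-4z\mu^{-2}\,\Xi,\qquad\Xi'=\mu^{2}WD .
\label{b1}
\end{equation}
Restart the approaching solution at its $n$th trough, and divide $(D,\Xi)$ by its length there. A subsequence converges to a nonzero solution of Eq.~(\ref{b1}) with $D\geq0$ for $\xi\geq0$. Since $D$ would change sign at any zero, $D>0$ for $\xi>0$.

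For any independent solution $(\tilde D,\tilde\Xi)$,
\[
(\tilde D/D)'=-4z\mu^{-2}D^{-2}\,(\tilde\Xi D-\tilde D\Xi),
\]
and the last factor is a nonzero constant. Hence $\tilde D$ cannot vanish at two successive troughs. On $p=0$, $D$ is a function of $\rho$ with nonzero derivative at $r$, and $\Xi=\mu q$. The claim follows.

\emph{Step 2: local uniqueness.} Put $X=\rho-r$. Call a forward orbit of $P$ \emph{descending} if it stays in a fixed small neighborhood of $O$ and its values $X_{n}$ are positive and strictly decreasing. We show that $O$ is isolated among the fixed points with $q=0$, and that a descending orbit is determined by $X_{0}$.

By reversibility, $X_{n\pm1}=Q(X_{n},\pm q_{n})$, where $Q=X\circ P$. By Step 1, $d_{n}=X_{n-1}-X_{n+1}$ can replace $q_{n}$ as a coordinate. It is odd in $q_{n}$, while the second difference is even. Hence
\begin{equation}
X_{n+1}-2X_{n}+X_{n-1}=\phi(X_{n})+d_{n}^{2}\,\chi(X_{n},d_{n}),
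\label{b2}
\end{equation}
with $\phi$ and $\chi$ analytic and $\phi(0)=0$.

For a descending orbit set $u_{n}=X_{n}-X_{n+1}$ and $\bar u_{n}=\sup_{j\geq n}u_{j}$. Multiplying Eq.~(\ref{b2}) at index $j$ by $d_{j}=u_{j-1}+u_{j}$ turns its left side into $u_{j-1}^{2}-u_{j}^{2}$. We sum over $j$ and use $u_{j}\to0$ and $\sum_{j>n}d_{j}\leq2X_{n}$. This gives
\[
\bar u_{n}^{2}\leq2X_{n}\max_{[0,X_{n}]}\phi+CX_{n}\bar u_{n}^{2},
\qquad\text{so}\qquad
\bar u_{n}^{2}\leq4X_{n}\max_{[0,X_{n}]}\phi .
\]
One descending orbit is known to tend to $O$. Thus $\phi$ is positive at arbitrarily small $X>0$, and $\phi=cX^{k}+\dots$ with $c>0$ and $k\geq1$. In particular $O$ is isolated as claimed, and every descending orbit has $X_{n}\to0$. From $d_{n}=2u_{n}+\phi+d_{n}^{2}\chi$ we also get $d_{n}^{2}\leq CX_{n}^{k+1}$.

Let $U_{n}=X_{n}-\tilde X_{n}$ be the difference of two descending orbits, with $U_{0}=0$. We have $U_{n}\to0$. If $U$ is not identically zero, we may assume that it has a positive maximum at some $n\geq1$. Subtracting the two equations (\ref{b2}) at that index gives
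\[
(1+\epsilon_{n})(U_{n+1}-U_{n})+(1-\epsilon_{n})(U_{n-1}-U_{n})\geq\Big(\frac c2X_{n}^{k-1}-CX_{n}^{k+1}\Big)U_{n}>0 .
\]
Here $\epsilon_{n}$ is a mean value of $\partial_{d}(d^{2}\chi)$, so $|\epsilon_{n}|<1$. The left side is therefore nonpositive, a contradiction. Hence $U\equiv0$, and by Step 1 the two orbits coincide.

\emph{Step 3: zero action.} Now let $r=\inf_{\theta}\rho(Z_{-}(\theta))$. By Lemmas 1 and 4, points of $Z_{-}$ with $\rho\to r$ tend to $O=(r,0)$, which is the trough of a simple periodic wave.

Some orbit on $Z_{-}$ converges to $O$. Otherwise the limits of such orbits would accumulate at $O$, and the analytic function $\rho\mapsto q(\Pi(\rho,0))$ would vanish identically near $r$. Those limits would then be nonisolated fixed points, contrary to Step 2.

Step 2 therefore applies at $O$. Every point of $Z_{-}$ with small enough $X$ starts a descending orbit, and $Z_{-}$ is injective. Hence the continuous function $X(\theta)=\rho(Z_{-}(\theta))-r$ takes each small value at most once. Since $X(-\infty)=1-r$ and $\inf X=0$, it decreases monotonically to zero for large $\theta$.

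Let $\mathcal{A}(\theta)=\int_{-\infty}^{0}L\,d\xi$ be the action of the solution that reaches $Z_{-}(\theta)$ at $\xi=0$. Since $\rho'(0)=0$ for all $\theta$, the first variation is
\[
d\mathcal{A}=\left[\rho''\,d\rho'-(\rho'''+B\rho')\,d\rho\right]_{\xi=0}=-\rho'''(0)\,dX .
\]
As $\rho'''(0)$ is bounded and $X$ is eventually monotone, $\mathcal{A}(\theta)$ has a finite limit. But $\mathcal{A}(\theta+2)-\mathcal{A}(\theta)$ tends to the action over one period of the wave through $O$. This action is therefore zero, and by symmetry so is the action of each of its two laps.

\emph{Step 4: dependence on the velocity.} Suppose that $\theta_{*}=\infty$ for distinct $V_{n}\to V\in(0,V_{L})$. Let $(r_{n},0)$ be the troughs found in Step 3. The local unstable manifolds depend continuously on $V$, so the $r_{n}$ stay away from $1$. Along a subsequence $r_{n}\to r$. By Lemma 2, $(r,0)$ is the trough of a simple periodic wave at speed $V$.

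The action $S(\rho,V)$ of the lap that starts at $(\rho,0)$ is analytic near $(r,V)$. Because $H=0$, a change in the length of the lap does not contribute to the first variation. Thus
\begin{equation}
dS=-\rho'''_{\rm crest}\,d\rho_{\rm crest}-V\Big(\int\frac{(\rho-1)^{2}}{\rho}\,d\xi\Big)dV .
\label{b3}
\end{equation}
At the points $(r_{n},V_{n})$ and at their limit we have $\rho'''_{\rm crest}=0$. So $S=0$, $\partial_{\rho}S=0$ and $\partial_{V}S<0$ there. Near $(r,V)$ the set $S=0$ is therefore an analytic graph $V=\mathcal{V}(\rho)$, whose derivative vanishes at the distinct points $r_{n}\to r$. Hence $\mathcal{V}$ is constant, which contradicts the choice of distinct $V_{n}$.

\end{document}
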